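\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\textbf{An optimal clustered 3-colouring theorem\\ for planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujmovi\'c, Esperet, Morin, Walczak and Wood [Combin.\ Probab.\ Comput.\ 2022] showed that every planar graph with maximum degree $\Delta$ has a 3-colouring in which each monochromatic component has $O(\Delta^2)$ vertices. We lower this bound to $O(\sqrt{\Delta})$, which is best possible. The same proof gives the optimal bound $O(t)$ for planar graphs with no $K_{2,t}$ subgraph, whatever their maximum degree.
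\end{abstract}

\section{Introduction}

How close to proper can a 3-colouring of a planar graph be made? A standard measure of closeness is the size of the largest monochromatic component, which is known to be bounded by a function of the maximum degree. Here we determine the order of magnitude of that function. We begin with the definitions and the earlier bounds.

A \defn{$k$-colouring} of a graph gives each vertex one of $k$ colours; adjacent vertices may receive the same colour. A \defn{monochromatic component} is a connected component of the subgraph induced by the vertices of one colour. A colouring has \defn{clustering} $c$ if every monochromatic component has at most $c$ vertices. The survey \cite{Wood18} covers this topic in depth.

Planar graphs are 4-colourable with clustering 1. With two colours the clustering is unbounded even for maximum degree 6, by the Hex Lemma \cite{Gale79}. With three colours it is unbounded in general \cite{KMRV97,ADOV03}, and Kleinberg, Motwani, Raghavan and Venkatasubramanian \cite{KMRV97} asked in 1997 whether it is bounded in terms of the maximum degree $\Delta$. Esperet and Joret \cite{EJ14} proved that it is, with a bound of $\Delta^{O(\Delta)}$, and Liu and Wood \cite{LW19} obtained a polynomial bound. The best bound to date is due to Dujmovi\'c, Esperet, Morin, Walczak and Wood.

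\begin{thm}[\cite{DEMWW22}]
\label{Old}
Every planar graph with maximum degree $\Delta$ is 3-colourable with clustering $O(\Delta^2)$.
\end{thm}

The classical examples \cite{KMRV97,ADOV03,LMST08} give a lower bound of $\Omega(\Delta^{1/3})$, so the correct exponent has remained open. (A separate line of work bounds the clustering in terms of the number of vertices \cite{LMST08,DMNW25,DHM26}.) We show that the exponent is $\frac12$.

\begin{thm}
\label{Degree}
Every planar graph with maximum degree $\Delta\geq1$ is 3-colourable with clustering $O(\sqrt{\Delta})$. This is best possible up to a constant factor.
\end{thm}

The proof also shows that large degree is harmless unless some two vertices have many common neighbours.

\begin{thm}
\label{Codegree}
Every planar graph with no $K_{2,t}$ subgraph is 3-colourable with clustering $O(t)$. This is best possible up to a constant factor.
\end{thm}

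To our knowledge, no bound depending only on $t$ was known. The general results for graphs with no $K_{s,t}$ subgraph use $s+2$ colours \cite{LW19}, or $s+1$ colours when $s\geq3$ \cite{DEMW23}. In both theorems the substance is the upper bound; the lower bounds are small variations on the classical examples.

Our plan of proof resembles that of the improved product structure theorem of Ueckerdt, Wood and Yi \cite{UWY22}, which refines the argument in \cite{DJMMUW20}. They work inwards through triangulated discs whose boundary is divided into a bounded number of classes. Their new observation is that, by planarity, some two classes have no contact across the disc, and this missing contact saves one boundary path. We run an induction of the same kind, in which a missing contact saves one colour: if no interior vertex is adjacent to both of two given colours on the boundary, then every interior vertex can avoid the colours of all its boundary neighbours. In our setting the missing contact must be created, and the cost of creating it is the source of the factor $\sqrt{\Delta}$. We do not use the product structure theorem itself, and an example at the end shows that it would not suffice. Two ideas are borrowed. Colouring the common neighbours of precoloured vertices first is a device of Liu and Wood \cite{LW19}, and colouring by islands is due to Esperet and Ochem \cite{EO16} and Dvo\v{r}\'ak and Norin \cite{DN17}.

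\section{Proof of Theorems~\ref{Degree} and~\ref{Codegree}}

We extend a colouring from a short cycle to its interior, while limiting how much the monochromatic components on the cycle can grow. Each round has two steps. First we colour a sparse skeleton that cuts the disc into faces of bounded length (Lemma~\ref{Skeleton}). Then, within each face, we destroy all contacts between two of the three colours (Lemmas~\ref{Lens} and~\ref{Face}), which restores the induction hypothesis.

Up to and including Corollary~\ref{Triangulation}, fix a plane triangulation $G$ with maximum degree at most $\Delta$, and fix an integer $w\geq1$. Let $\sigma:=0$ if every two vertices of $G$ have at most $w$ common neighbours, and let $\sigma:=1/w$ otherwise. Let
\[
\beta:=w+\sigma\Delta .
\]

For a cycle $F$ in $G$, let $I(F)$ be the set of vertices strictly inside $F$, and let $d_F(v)$ be the number of neighbours of a vertex $v$ in $I(F)$. A \defn{chord} of $F$ is an edge drawn inside $F$ with both ends on $F$. We identify each face of a 2-connected plane graph with the cycle bounding it. If $H$ is a 2-connected subgraph of $G$ with outer cycle $F$, then the sets $I(F')$ for the inner faces $F'$ of $H$ partition $I(F)\setminus V(H)$, and no edge joins two of them. In particular, for every vertex $v$,
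\begin{equation}
\label{Additive}
\sum_{F'}d_{F'}(v)\leq d_F(v)\leq\Delta .
\end{equation}

A \defn{boundary condition} for $F$ consists of a 3-colouring of $V(F)$ and a sequence $X_1,\dots,X_k$ of pairwise disjoint monochromatic sets with union $V(F)$. These sets are called \defn{classes}, and may be empty. The boundary condition is \defn{safe} if no vertex in $I(F)$ has neighbours of all three colours on $F$.

Suppose that $I(F)$ is also 3-coloured. A \defn{piece} of $F$ is a monochromatic component of $G[I(F)]$. A piece is \defn{attached} to a vertex $v$ of $F$ if it has the colour of $v$ and contains a neighbour of $v$. It is attached to a class if it is attached to some vertex in that class, and it is \defn{free} if it is attached to no class. The \defn{load} of a class is the total number of vertices in the pieces attached to it.

Both upper bounds come from the following lemma. Note that the growth of each class is charged to the degrees of the vertices in \emph{earlier} classes, so the first class does not grow at all.

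\begin{lem}
\label{Main}
There is an absolute constant $K$ with the following property. Let $F$ be a cycle in $G$ of length at most $24$, with a safe boundary condition $X_1,\dots,X_k$. Then $I(F)$ has a 3-colouring such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item no piece is attached to two classes,
\item each class $X_i$ has load at most $\sigma\sum_{v\in X_1\cup\dots\cup X_{i-1}}d_F(v)$, and
\item each free piece has at most $K\beta$ vertices.
\end{enumerate}
\end{lem}

To colour the skeleton we need the following special case of a result in \cite{DN17}. We include its short proof, which uses a theorem of Lipton and Tarjan \cite{LT80}: for each $r\geq1$, every $n$-vertex planar graph has a set of $O(n/\sqrt r)$ vertices whose deletion leaves components with at most $r$ vertices each.

\begin{lem}
\label{Island}
Let $\delta>0$ and let $r$ be sufficiently large in terms of $\delta$. Let $J$ be a planar graph with $n>r$ vertices and at most $(3-\delta)n$ edges, and let $A$ be a set of at most $24$ vertices. Then there is a non-empty set $S\subseteq V(J)\setminus A$ with $|S|\leq r$, such that each vertex in $S$ has at most two neighbours outside $S$.
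\end{lem}

\begin{proof}
Since $r$ is large and $n>r$, there is a set $X\supseteq A$ with $|X|<\delta n/3$ such that each component of $J-X$ has at most $r$ vertices. Let $e(S)$ be the number of edges with at least one end in $S$. Since $|E(J)|<3(n-|X|)$, the vertex set $S_0$ of some component of $J-X$ has $e(S_0)<3|S_0|$. Choose $S\subseteq S_0$ minimal with $e(S)<3|S|$. Then $S\neq\emptyset$. If some $v\in S$ had three neighbours outside $S$, then $e(S\setminus\{v\})\leq e(S)-3<3|S\setminus\{v\}|$, contradicting minimality.
\end{proof}

For a 2-connected plane graph $M$, let $M^+$ be obtained by placing a new vertex $x_f$ in each inner face $f$, adjacent to every vertex of $f$. We call $x_f$ the \defn{centre} of $f$. Centres are not vertices of $G$. The colour of $x_f$ will tell us which colour may be used lavishly inside $f$.

\begin{lem}
\label{Skeleton}
There is an absolute constant $K_0\geq1$ with the following property. Let $F$ be a chordless cycle in $G$ of length at most $24$, with $I(F)\neq\emptyset$ and with a safe boundary condition. Then $G$ has a 2-connected subgraph $M$ with outer cycle $F$ such that:
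\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ contains every edge of $G$ inside $F$ with both ends in $M$, and every inner face of $M$ has length at most $12$ and has at most two vertices on $F$;
\item $V(M)$ has a linear order, starting with $V(F)$, in which each vertex not on $F$ shares an inner face with at most $300$ earlier vertices;
\item the colouring of $F$ extends to a 3-colouring of $M^+$ in which no vertex outside $V(F)$ has the colour of a neighbour on $F$, and $M^+-V(F)$ has clustering $K_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a subgraph of $G$ \defn{admissible} if it is 2-connected, has outer cycle $F$, and satisfies (a). Since $F$ is chordless and $I(F)\neq\emptyset$, no face of $G$ inside $F$ has three vertices on $F$. So the subgraph formed by $F$ and everything inside it is admissible. Let $M$ be an admissible subgraph with the fewest vertices. Then:
\begin{enumerate}
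\item[$(\star)$] if $Z$ is a cycle in $M$ of length at most $12$ with at most two vertices on $F$, then no vertex of $M$ lies strictly inside $Z$.
\end{enumerate}
Otherwise, delete the vertices inside $Z$. The result is 2-connected, since a path through the inside of $Z$ can be rerouted along $Z$ in either direction. Each new face has all its vertices on $Z$. So we obtain a smaller admissible subgraph, a contradiction.

To prove (b), consider a non-empty set $U\subseteq V(M)\setminus V(F)$. The pairs in $U$ lying on an inner face that has exactly two vertices in $U$ form a planar graph, so there are at most $3|U|$ of them. A bipartite planar graph has at most twice as many edges as vertices, so at most $2|U|$ inner faces have three or more vertices in $U$. Each such face contains at most $\binom{12}{2}=66$ pairs. Thus at most $135|U|$ pairs in $U$ share an inner face, and some vertex in $U$ is in at most $270$ of these pairs. Repeatedly removing such a vertex and putting it last gives the desired order, since $270+24\leq300$.

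It remains to prove (c). Let $N$ be obtained from $M^+$ by deleting the centres of the triangular faces of $M$. Every inner face of $N$ is a triangle.

\medskip\noindent\textbf{Claim 1.} \emph{Every triangle in $N$ other than $F$ bounds an inner face of $N$.}

\smallskip
A triangle in $M$ other than $F$ has at most two vertices on $F$, since $F$ is chordless. By $(\star)$ it bounds an inner face of $M$, and hence of $N$. Any other triangle has the form $x_fuv$, where $uv$ is an edge of $M$ and $u,v$ are on $f$. If $u$ and $v$ are consecutive on $f$, then $x_fuv$ bounds an inner face of $N$. Otherwise $uv$ is drawn outside $f$. Then $uv$ and one of the two $uv$-paths in $f$ form a cycle that encloses the internal vertices of the other path, contradicting $(\star)$. This proves Claim~1.

\medskip
Let $h:=6000$ and $\delta:=1/h$. A vertex of $N$ is \defn{big} if it is on $F$ or has degree greater than $h$ in $N$. Let $b(v)$ be the number of big neighbours of $v$ in $N$. A vertex $v$ is \defn{light} if it is not big and $\deg_N(v)+b(v)\leq5$. Let $D$ be a maximal set of pairwise non-adjacent light vertices.

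\medskip\noindent\textbf{Claim 2.} \emph{Every subgraph of $N-D$ with $n\geq10^6$ vertices has at most $(3-\delta)n$ edges.}

\smallskip
Suppose that some such subgraph has more edges. Add fewer than $\delta n$ edges to it to obtain a plane triangulation $T$ with the same vertex set. A vertex of $T$ is \defn{touched} if it is on $F$, or on the outer face of $T$, or on a face of $T$ incident with an added edge. The number $\tau$ of touched vertices is at most $4\delta n+27$.

Let $v$ be an untouched vertex. By Claim~1, each face of $T$ at $v$ is a face of $N$, so $v$ has the same neighbours in $T$ as in $N$. Thus $v$ is not in $D$ and has no neighbour in $D$. By the maximality of $D$, it is not light.

Give each non-big vertex $v$ of $T$ the charge $\deg_T(v)+b_T(v)-6$, where $b_T(v)$ counts the big neighbours of $v$ in $T$. This charge is at least $-3$, and it is non-negative if $v$ is untouched. Let $\ell$ be the number of big vertices in $T$. At most $6\delta n$ of them are untouched, since these have degree greater than $h$ in $T$. So $\ell\leq\tau+6\delta n$. The total charge is at most
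\[
\sum_{v\text{ not big}}(\deg_T(v)-6)+\sum_{v\text{ big}}\deg_T(v)=-12+6\ell .
\]
Hence at most $6\ell+3\tau$ vertices have positive charge. Call a vertex of $T$ \defn{regular} if it is untouched, is not big, and has charge $0$. A regular vertex has degree at most $6$ in $N$. The number of vertices of $T$ that are not regular is at most
\[
\tau+6\delta n+6\ell+3\tau\leq10\tau+42\delta n\leq82\delta n+270 .
\]

Each untouched centre has at least four neighbours in $T$, all of them in $M$. By the edge bound for bipartite planar graphs, $T$ has at least as many vertices of $M$ as untouched centres. So $T$ has at least $(n-\tau)/2$ vertices of $M$. Call a regular vertex of $M$ \defn{perfect} if every centre adjacent to it in $N$ is regular. Since centres have degree at most $12$ in $N$, the number of perfect vertices is at least
\begin{equation}
\label{Perfect}
\tfrac12(n-\tau)-12(82\delta n+270)\geq\tfrac13 n-3254 .
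\end{equation}

Let $v$ be perfect. Say $v$ is on $p$ triangular faces and $p'$ longer faces of $M$. Then $p+2p'=\deg_N(v)\leq6$, and each of the longer faces has length at most $6$. So the face of $M-v$ containing $v$ is an inner face with at most $p+4p'\leq12$ edges on its boundary. This boundary contains a cycle enclosing $v$, which by $(\star)$ has at least three vertices on $F$. Let $S_v$ be the star in $N$ formed by $v$ and its $p'\leq3$ adjacent centres. We have shown that some three vertices of $F$ each have a neighbour in $S_v$.

Two disjoint stars cannot both be in contact with the same three vertices of $F$. Indeed, contracting the stars and adding a vertex outside $F$ would give a planar drawing of $K_{3,3}$. So any two stars for the same triple share a centre. These centres have degree at most $6$, so each triple accounts for at most $1+3\cdot5=16$ perfect vertices. Thus there are at most $16\binom{24}{3}=32384$ perfect vertices, which contradicts \eqref{Perfect}. This proves Claim~2.

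\medskip
We now colour $M^+$ in three stages. Throughout, no vertex outside $V(F)$ receives the colour of a neighbour on $F$. Fix $r\geq10^6$ large enough for Lemma~\ref{Island}.

First, we show by induction on $|U|$ that whenever $V(F)\subseteq U\subseteq V(N)\setminus D$, we can colour $N[U]$ so that $N[U]-V(F)$ has clustering $r$. If $|U|\leq r$, give each vertex in $U\setminus V(F)$ a colour missing from its neighbours on $F$. Such a colour exists for vertices of $M$ because the boundary condition is safe, and for centres by (a). If $|U|>r$, then Claim~2 allows us to apply Lemma~\ref{Island} to $N[U]$ with $A=V(F)$, obtaining a set $S$. Colour $U\setminus S$ by induction, and give each vertex in $S$ a colour missing from its at most two neighbours in $U\setminus S$. Every new monochromatic component lies within $S$. Taking $U=V(N)\setminus D$ completes the first stage.

Second, consider $v\in D$. Then $b(v)\leq2$, and at least $3-b(v)$ colours appear on no big neighbour of $v$. Since $v$ has at most $5-2b(v)$ other neighbours, one of these colours appears on at most one neighbour of $v$. Give $v$ that colour. As $D$ is independent, no two monochromatic components merge, and only non-big vertices gain neighbours of their own colour. So $N-V(F)$ has clustering $(h+1)r$.

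Third, consider a triangular inner face $f$ of $M$. If some colour is missing from $f$, give it to $x_f$. Otherwise, give $x_f$ the colour of the last vertex of $f$ in the order from (b); this vertex is not on $F$. Again no two monochromatic components merge. A vertex $v$ not on $F$ is last in at most $300$ triangular faces, since each uses two edges from $v$ to earlier vertices, and each edge is in at most two faces. Thus (c) holds with $K_0:=301(h+1)r$.
\end{proof}

Let $K:=648K_0$. Call a cycle $F$ in $G$ \defn{settled} if Lemma~\ref{Main}, with this $K$, holds for every cycle drawn in the closed disc bounded by $F$. The next two lemmas deal with boundary conditions that need not be safe, at the price of a load of $O(\beta)$ on one colour. The first treats two vertices with many common neighbours.

\begin{lem}
\label{Lens}
Let $F=zqyq'$ be a settled 4-cycle with classes $X_1=\{z\}$, $X_2=\{y\}$ and $X_3=\{q,q'\}$ of three distinct colours. Then $I(F)$ has a 3-colouring that satisfies \textup{(E1)} and \textup{(E3)}, satisfies \textup{(E2)} for $X_1$ and $X_2$, and gives $X_3$ load at most $16\beta$.
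\end{lem}

\begin{proof}
Say $X_i$ has colour $i$. Condition (E1) holds for any colouring. Let $q_1,\dots,q_m$ be the common neighbours of $z$ and $y$ in $I(F)$, in order from $q_0:=q$ to $q_{m+1}:=q'$. The paths $zq_iy$ cut the disc into \defn{pockets}, bounded by the cycles $Z_i:=zq_iyq_{i+1}$ for $0\leq i\leq m$.

Let $s:=\lfloor m/w\rfloor$. If $s\geq1$, then $z$ and $y$ have more than $w$ common neighbours, so $\sigma=1/w$. Thus $s\leq\sigma m$ in every case. For each $j\in\{1,\dots,s\}$, choose an index $i$ with $(j-1)w<i\leq jw$ that minimises $d_{Z_{i-1}}(z)+d_{Z_i}(z)$, and call $q_i$ a \defn{breaker}. By averaging over the $w$ choices,
\begin{equation}
\label{Breaker}
d_{Z_{i-1}}(z)+d_{Z_i}(z)\leq2\Delta/w=2\sigma\Delta .
\end{equation}
Give the breakers colour 2, and give the remaining $q_i$ colour 3. Let $R$ be the set of vertices strictly inside a pocket that are adjacent both to $z$ and to a breaker. Give $R$ colour 3.

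Let $H$ consist of the paths $zq_iy$ for $0\leq i\leq m+1$, the vertices in $R$, and all edges from $R$ to $z$ and to breakers. Then $H$ is 2-connected. Each inner face $F'$ of $H$ lies in a pocket, and has length at most $8$ because $R$ is independent in $H$. Take as classes for $F'$ its vertices of colour 1, of colour 2 and of colour 3, in that order. Every vertex in $I(F)$ adjacent both to $z$ and to a vertex of colour 2 in $H$ belongs to $H$. So this boundary condition is safe. Since $F$ is settled, we can colour each $I(F')$ by Lemma~\ref{Main}.

A free piece of a face $F'$ is a free piece of $F$, and has at most $K\beta$ vertices. Consider the other pieces of $F$. None has colour 1, since the first class of each face has load $0$. In particular, $X_1$ has load $0$. Those of colour 2 consist of breakers and of pieces attached to the second class of a face. They are all attached to $y$, and their total size is at most
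\[
s+\sigma\sum_{F'}d_{F'}(z)\leq\sigma m+\sigma\bigl(d_F(z)-m\bigr)=\sigma d_F(z),
\]
as required for $X_2$.

Finally consider colour 3. The paths from $z$ to $y$ through the breakers cut the disc into $s+1$ \defn{strips}. These paths avoid colour 3, so each piece of colour 3 lies in one strip. A strip contains at most $2w$ of the vertices $q_1,\dots,q_m$ of colour 3. At most two of its pockets have a breaker on their boundary, so it contains at most $4\sigma\Delta$ vertices of $R$, by \eqref{Breaker}. The only vertices of colour 1 or 2 on its faces are $z$, $y$ and at most two breakers. By (E2) and \eqref{Additive}, the third classes of these faces have total load at most $4\sigma\Delta$. So in each strip, the pieces under consideration have total size at most $2w+8\sigma\Delta\leq8\beta$. This proves (E3). Pieces attached to $X_3$ lie in the first or last strip, so $X_3$ has load at most $16\beta$.
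\end{proof}

\begin{lem}
\label{Face}
Let $F$ be a settled cycle of length at most $12$, with a boundary condition $X_1,\dots,X_k$. Suppose that for some colour $c$, the class $X_k$ is the set of all vertices of colour $c$ on $F$. Then $I(F)$ has a 3-colouring that satisfies \textup{(E1)} and \textup{(E3)}, satisfies \textup{(E2)} for $X_1,\dots,X_{k-1}$, and gives $X_k$ load at most $648\beta$.
\end{lem}

\begin{proof}
Say $c=3$. A \defn{contact} is a pair $\{u,v\}$ of vertices of $F$, coloured 1 and 2, with a common neighbour in $I(F)$. There are at most $36$ contacts. For each contact $\{u,v\}$, the paths $uqv$ with $q\in I(F)$ are linearly ordered across the disc. Select the first and the last of these paths. If they are distinct, they form a 4-cycle that encloses all the others, which we call the \defn{lens} of $\{u,v\}$. Let $Q$ be the set of middle vertices of the selected paths, so $|Q|\leq72$. Give $Q$ colour 3.

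Let $H$ be the union of $F$ and the selected paths. Then $H$ is 2-connected, and its inner faces have length at most $24$ because $Q$ is independent in $H$. A vertex strictly inside the lens of $\{u,v\}$ has no neighbour on $F$ other than $u$ and $v$, so it is not in $Q$. It follows that every lens is a face of $H$.

We colour the inside of each inner face $F'$ of $H$. If $F'$ is a lens, apply Lemma~\ref{Lens}, taking $z$ to be the vertex of the contact that is in the earlier class, and $y$ to be the other. Otherwise, no vertex in $I(F')$ has neighbours of both colours 1 and 2 on $F'$, since every such vertex is in $Q$ or inside a lens. So the restrictions to $F'$ of $X_1,\dots,X_{k-1},X_k\cup Q$ form a safe boundary condition, and we apply Lemma~\ref{Main}.

Each piece of $F$ of colour 1 or 2 is a piece of one face of $H$. So these pieces satisfy (E1) and (E3). Summing the loads over the faces, and using \eqref{Additive}, gives (E2) for $X_1,\dots,X_{k-1}$.

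A piece of colour 3 can be attached only to $X_k$. Unless it is a free piece of a face, it consists of vertices of $Q$ and of pieces attached to the last class of a face. The total number of such vertices is at most
\[
72+12\sigma\Delta+36\cdot16\beta\leq648\beta ,
\]
where the second term bounds the contribution of the faces that are not lenses, by (E2) and \eqref{Additive}. This bounds the load of $X_k$, and proves (E3) since $K\geq648$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Main}]
We use induction on the number of faces of $G$ inside $F$. There is nothing to prove if $I(F)=\emptyset$. If $F$ has a chord, apply induction to the two cycles that it creates, each with the restricted boundary condition. Every piece of $F$ is a piece of one of these cycles, so the result follows from \eqref{Additive}.

Now assume that $F$ is chordless and $I(F)\neq\emptyset$. Take the subgraph $M$, the order and the colouring of $M^+$ from Lemma~\ref{Skeleton}. Let $W:=V(M)\setminus V(F)$. Consider an inner face $f$ of $M$, and let $c(f)$ be the colour of $x_f$. Since $f\neq F$, it is settled by induction. By Lemma~\ref{Skeleton}(c), no vertex in $V(f)\cap V(F)$ has colour $c(f)$. Give $f$ the following classes, in this order:
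\begin{enumerate}[(i)]
\item the sets $X_1\cap V(f),\dots,X_k\cap V(f)$;
\item a class $\{v\}$ for each $v\in W\cap V(f)$ not coloured $c(f)$, ordered as in Lemma~\ref{Skeleton}(b);
\item the set of vertices of $f$ coloured $c(f)$.
\end{enumerate}
Colour $I(f)$ by Lemma~\ref{Face}. Doing so for each $f$ completes the colouring of $I(F)$.

Let $C$ be a piece of $F$ that meets $W$. We show that $C$ is free and small. It consists of vertices of $W$, together with pieces of faces $f$ that are attached to vertices of $W$. If such a piece does not have colour $c(f)$, then by (E1) it is attached to exactly one vertex of $f$, which is in $W$. If it has colour $c(f)$, then all the vertices to which it is attached are in $W$, and are joined to $x_f$ by monochromatic edges of $M^+$. Every edge of $G$ between two vertices of $W$ is in $M$, and no vertex of $W$ has the colour of a neighbour on $F$. Hence $C$ is free, and $V(C)\cap W$ lies in a single monochromatic component $J$ of $M^+-V(F)$.

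For $v\in V(J)\cap W$, the classes $\{v\}$ of type (ii) have total load at most $300\sigma\Delta$, summed over all faces at $v$. This follows from (E2), \eqref{Additive} and Lemma~\ref{Skeleton}(b). So $v$ accounts for at most $1+300\sigma\Delta\leq300\beta$ vertices of $C$. Every other vertex of $C$ is in a piece attached to the class of type (iii) in a face $f$ with $x_f\in V(J)$, and this class has load at most $648\beta$. Therefore $C$ has at most $648\beta|V(J)|\leq648K_0\beta=K\beta$ vertices.

Every other piece of $F$ is a piece of one face $f$, and can be attached only to classes of type (i). So it inherits (E1) and (E3) from $f$. Moreover, the load of $X_i$ is the sum of the loads of the classes $X_i\cap V(f)$. By \eqref{Additive}, this is at most $\sigma\sum_{v\in X_1\cup\dots\cup X_{i-1}}d_F(v)$, which proves (E2).
\end{proof}

\begin{cor}
\label{Triangulation}
$G$ is 3-colourable with clustering $K\beta$.
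\end{cor}

\begin{proof}
Let $F$ be the outer triangle of $G$. Give its three vertices the same colour, and make them a single class. This boundary condition is safe. In the colouring from Lemma~\ref{Main} the class has load $0$, so each monochromatic component is either $F$ or a free piece.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Degree} and~\ref{Codegree}]
For the upper bounds, it suffices to colour a connected plane graph $G_0$ with at least three vertices. Let $\Delta$ be its maximum degree. In each face, with boundary walk $v_1,\dots,v_k$, add a cycle $u_1,\dots,u_k$ and join $u_i$ to $v_i$ and $v_{i+1}$, where indices are taken modulo $k$. Triangulate the remaining face bounded by $u_1,\dots,u_k$ in a zigzag, with at most two diagonals at each vertex. We obtain a plane triangulation $G\supseteq G_0$ in which the old degrees are tripled and the new vertices have degree at most $6$. Any two old vertices gain at most two common neighbours.

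Since $G$ has maximum degree at most $3\Delta$, taking $w:=\lceil\sqrt{3\Delta}\,\rceil$ gives $\beta\leq2w$. If $G_0$ has no $K_{2,t}$ subgraph, then taking $w:=t+5$ gives $\sigma=0$ and $\beta=t+5$. Both upper bounds now follow from Corollary~\ref{Triangulation}.

For the lower bound in Theorem~\ref{Degree}, let $k\geq1$ and take a path on $k+1$ vertices. For each of its edges $uv$, add a path $P_{uv}$ on $3k^2$ new vertices, each adjacent to $u$ and $v$. This graph is planar and has maximum degree at most $6k^2+2$. Suppose that it has a 3-colouring with clustering $k$. Then the ends of some edge $uv$ of the original path have distinct colours. At most $2k-2$ vertices of $P_{uv}$ have one of these two colours. The other vertices of $P_{uv}$ form at most $2k-1$ monochromatic subpaths. So $3k^2\leq2k-2+(2k-1)k$, which is false.

For the lower bound in Theorem~\ref{Codegree}, take a rooted tree with all leaves at depth $k$ in which each non-leaf has $k+1$ children, and join the children of each non-leaf by a path. The resulting graph $O$ is outerplanar and has maximum degree at most $k+4$. In a 2-colouring of $O$ with clustering $k$, each non-leaf would have a child of its own colour, giving a monochromatic path on $k+1$ vertices. So no such colouring exists. Now add a dominant vertex to $k$ disjoint copies of $O$. This graph is planar and has no $K_{2,k+5}$ subgraph. In a 3-colouring with clustering $k$, some copy of $O$ would avoid the colour of the dominant vertex, which is impossible.
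\end{proof}

The corresponding question for other minor-closed classes remains open, and there the answer is different. Take a large triangle subdivided into a triangular grid, and add $3k$ common neighbours to each inner face. This graph has maximum degree $O(k)$ and no $K_5$ minor. Suppose that it has a 3-colouring with clustering $k$. Label each monochromatic component of the grid with a side of the triangle that it misses. Sperner's Lemma gives a face with three distinct labels, and hence three distinct colours. One of its vertices then has $k$ added neighbours of its own colour, a contradiction. Thus $K_5$-minor-free graphs can require clustering $\Omega(\Delta)$. The same graph is a subgraph of the strong product of a path and a graph of treewidth 2, so Theorem~\ref{Degree} cannot be deduced from product structure alone. For every proper minor-closed class, an upper bound of $O(\Delta^5)$ is proved in \cite{DEMWW22}. Is the correct bound $O(\Delta)$?

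{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{ADOV03}
N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan.
Partitioning into graphs with only small components.
\emph{J. Combin. Theory Ser. B}, 87:231--243, 2003.

\bibitem{DEMWW22}
V.~Dujmovi\'c, L.~Esperet, P.~Morin, B.~Walczak and D.~R. Wood.
Clustered 3-colouring graphs of bounded degree.
\emph{Combin. Probab. Comput.}, 31:123--135, 2022.

\bibitem{DEMW23}
V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R. Wood.
Proof of the clustered Hadwiger conjecture.
In \emph{Proc. 64th FOCS}, 2023.

\bibitem{DHM26}
V.~Dujmovi\'c, H.~Houdrouge and P.~Morin.
3-colouring graphs excluding a fixed minor.
arXiv:2607.02159, 2026.

\bibitem{DJMMUW20}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):22, 2020.

\bibitem{DMNW25}
V.~Dujmovi\'c, P.~Morin, S.~Norin and D.~R. Wood.
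3-colouring planar graphs.
Preprint, 2025.

\bibitem{DN17}
Z.~Dvo\v{r}\'ak and S.~Norin.
Islands in minor-closed classes. I. Bounded treewidth and separators.
arXiv:1710.02727, 2017.

\bibitem{EJ14}
L.~Esperet and G.~Joret.
Colouring planar graphs with three colours and no large monochromatic components.
\emph{Combin. Probab. Comput.}, 23:551--570, 2014.

\bibitem{EO16}
L.~Esperet and P.~Ochem.
Islands in graphs on surfaces.
\emph{SIAM J. Discrete Math.}, 30:206--219, 2016.

\bibitem{Gale79}
D.~Gale.
The game of Hex and the Brouwer fixed-point theorem.
\emph{Amer. Math. Monthly}, 86:818--827, 1979.

\bibitem{KMRV97}
J.~Kleinberg, R.~Motwani, P.~Raghavan and S.~Venkatasubramanian.
Storage management for evolving databases.
In \emph{Proc. 38th FOCS}, 353--362, 1997.

\bibitem{LMST08}
N.~Linial, J.~Matou\v{s}ek, O.~Sheffet and G.~Tardos.
Graph colouring with no large monochromatic components.
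\emph{Combin. Probab. Comput.}, 17:577--589, 2008.

\bibitem{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{LW19}
C.-H. Liu and D.~R. Wood.
Clustered graph coloring and layered treewidth.
arXiv:1905.08969, 2019.

\bibitem{UWY22}
T.~Ueckerdt, D.~R. Wood and W.~Yi.
An improved planar graph product structure theorem.
\emph{Electron. J. Combin.}, 29(2):P2.51, 2022.

\bibitem{Wood18}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, DS23, 2018.

\end{thebibliography}
}
\end{document}
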